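\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\title{Center Manifolds for Rough Equations by Rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

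\maketitle

\begin{abstract}
By a theorem of Kuehn and Neam\c tu, a rough differential equation (RDE) has a
random local center manifold near a non-hyperbolic equilibrium. Existing proofs
work with sequences of controlled paths or pass through the multiplicative
ergodic theorem. Here we give a short, self-contained proof which needs neither.
We truncate the state at a random radius that varies slowly along the orbits of
the noise. Measured in units of this radius, the equation has small coefficients
and a driver of norm at most one. The manifold then comes from the classical
Lyapunov-Perron contraction for sequences in $\R^n$, and it is invariant in
continuous time by construction.
\end{abstract}

\section{Introduction}
\label{sec:intro}

For an ordinary differential equation
\[
\dot U=AU+F(U),\qquad U_t\in\R^n,\qquad F(0)=0,\quad \rD F(0)=0,
\]
the center manifold theorem provides a locally invariant graph over the spectral
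subspace of the purely imaginary eigenvalues of $A$. The classical
proof~\cite{Carr,V} is short. One cuts off $F$ outside a small ball, which makes
the equation a small Lipschitz perturbation of a linear one, and then collects
the solutions that grow slowly in backward time.

The purpose of this note is to give a proof of the same kind for the RDE
\begin{equation}
\label{rde}
\mathrm{d}U=[AU+F(U)]\dd t+G(U)\dd\bW,
\end{equation}
where $\bW$ is a random $\alpha$-H\"older rough path~\cite{Lyons,FH} with
$\alpha\in(1/3,1/2]$. The result, Theorem~\ref{thm:main} below, is the main
theorem of Kuehn and Neam\c tu~\cite{KN}: there is a locally invariant Lipschitz
graph over a ball of tempered radius, which is tangent to the center subspace and
is represented by Lyapunov-Perron integrals.\medskip

Random center manifolds have a long history, see~\cite{Arnold,Boxler,Wanner}.
For~\eqref{rde} two methods are available. The proof in~\cite{KN}
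follows~\cite{GLS} and discretizes the Lyapunov-Perron map in a space of sequences
of controlled paths. Its cut-off acts on the controlled path norm, so the
truncated coefficients are functionals of a whole path segment, and the passage
from integer to real times is a separate step. This framework is also used
in~\cite{KN2,BR}. Ghani Varzaneh and Riedel~\cite{GVR1,GVR2} sample the cocycle at
a fixed time step and cut off the resulting map. They combine the multiplicative
ergodic theorem and an abstract center manifold theorem with estimates for the
solution and its linearization; see also~\cite{GL}. Their method reaches
situations that we do not consider, such as random stationary points and
$\alpha>1/4$.

The common obstacle is that the ball on which the nonlinear terms are small
depends on the local H\"older norm of the noise, and this norm is unbounded in
time. Our way around it has two ingredients.
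\begin{itemize}
\item[1)] We smooth the local norm of the noise by a convolution in time. This
gives a stationary majorant $L_t$ whose derivatives are bounded by $L_t$ itself.
Cutting off the state at the radius $R_t=\eps/L_t$ yields an ordinary RDE, with
no preferred time grid.
\item[2)] On a unit time interval we divide the state by $R$ and the noise by $L$.
Since $G$ vanishes to second order, the new diffusion coefficient has size
$RL=\eps$. All randomness disappears from the constants, and one Picard iteration
shows that the truncated flow is globally Lipschitz-close to $\re^{tA}$.
\end{itemize}
After this step no rough path estimate is needed. The only result we quote is the
existence of Gubinelli's integral with its basic bound. The hypothesis
$\rD^2G(0)=0$ of~\cite{KN} and the global bounds on the coefficients turn out to be
unnecessary, and we do not assume that the noise is ergodic or geometric.

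The individual tools are known. Rescaling, the cut-off and the description of the
manifold by a growth rate are those of the deterministic theory~\cite{Carr,V}.
Random cut-off radii and the replacement of a tempered random variable by a slowly
varying one are standard for random dynamical systems~\cite{Arnold,Wanner}. The
Picard iteration is the one in~\cite{Gubinelli} and~\cite[Ch.~7--8]{FH}, and a
Lyapunov-Perron map on sequences of states is also used in~\cite{GVR1}. Our
contribution is the combination 1)--2).\medskip

The note is organized as follows. Section~\ref{sec:rde} contains the pathwise
estimates and the cut-off. In Section~\ref{sec:rd} we construct the random radius,
and in Section~\ref{sec:cm} we prove the theorem. Appendix~\ref{app} shows by an
example that invariance can only be local, and that the path in the integral
representation has to be taken from the truncated problem. Higher smoothness of the
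manifold, a separate result of~\cite{KN}, is not discussed.\medskip

\textbf{Notation:} We write $S(t):=\re^{tA}$ for $t\in\R$ and $Y_{s,t}:=Y_t-Y_s$.
The supremum norm is $\|\cdot\|_\infty$, the $\alpha$-H\"older semi-norm is
$\|\cdot\|_\alpha$, and $\|\cdot\|_{C^m}$ is the sum of the supremum norms of a map
and its partial derivatives up to order $m$. Constants $C$ may change from line to
line. They never depend on $\bW$, $L$ or $\eps$.

\section{Rough differential equations}
\label{sec:rde}

Fix $\alpha\in(1/3,1/2]$. A rough path is a pair $\bW=(W,\WW)$, with $W_t\in\R^d$
and $\WW_{s,t}\in\R^d\otimes\R^d$, which satisfies Chen's relation
$\WW_{s,t}=\WW_{s,u}+\WW_{u,t}+W_{s,u}\otimes W_{u,t}$ for $s\le u\le t$ and for which
\[
|\bW|_I:=\|W\|_{\alpha,I}+\|\WW\|_{2\alpha,I}^{1/2}<\infty
\]
on every compact interval $I\subset\R$.

\begin{definition}
A controlled path on $I$ is a pair $(Y,Y')$ such that, with
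$Y^\sharp_{s,t}:=Y_{s,t}-Y'_sW_{s,t}$,
\[
\langle Y\rangle:=\|Y'\|_\infty+\|Y'\|_\alpha+\|Y^\sharp\|_{2\alpha}<\infty .
\]
We suppress the Gubinelli derivative $Y'$ in the notation. Controlled paths form a
Banach space with the norm $\|Y\|:=\|Y\|_\infty+\langle Y\rangle$.
\end{definition}

\begin{theorem}[{\cite{Gubinelli}, \cite[Thm.~4.10]{FH}}]
\label{thm:gub}
For an $\R^{n\times d}$-valued controlled path $Z$, the sums
$\sum_{[u,v]}(Z_uW_{u,v}+Z'_u\WW_{u,v})$ over partitions of $[s,t]$ converge as the
mesh tends to zero. The limit $\int_s^tZ\dd\bW$ is additive in the interval, and
\[
\Big|\int_s^tZ\dd\bW-Z_sW_{s,t}-Z'_s\WW_{s,t}\Big|
\le C\big(\|W\|_\alpha\|Z^\sharp\|_{2\alpha}+\|\WW\|_{2\alpha}\|Z'\|_\alpha\big)|t-s|^{3\alpha}.
\]
\end{theorem}

We set $\int_t^s:=-\int_s^t$, and $\int_a^\cdot Z\dd\bW$ carries the Gubinelli
derivative $Z$. Products and compositions with $C^2$ maps $\phi=\phi(t,y)$ carry
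the derivatives $Y'Z+YZ'$ and $\rD_y\phi(\cdot,Y)Y'$. They are controlled because
$2\alpha\le1$ and
\begin{align}
(YZ)^\sharp_{s,t}&=Y^\sharp_{s,t}Z_s+Y_sZ^\sharp_{s,t}+Y_{s,t}Z_{s,t},\label{prod}\\
\phi(\cdot,Y)^\sharp_{s,t}&=\rD_y\phi(s,Y_s)Y^\sharp_{s,t}+\cO\big(|t-s|+|Y_{s,t}|^2\big).\label{taylor}
\end{align}
The second line is Taylor's formula, and its implied constant is at most
$C\|\phi\|_{C^2}$.

All our estimates concern the case $|\bW|_{[0,1]}\le1$. We first record the
standard bounds in this case.

\begin{lemma}
\label{lem:calc}
Let $|\bW|_{[0,1]}\le1$ and $a\in I\subset[0,1]$. For controlled paths
$Y,\tilde Y,Z$ on $I$ with $\langle Y\rangle,\langle\tilde Y\rangle\le1$ and for
$g\in C^3([0,1]\times\R^n;\R^{n\times d})$ we have
\[
\Big\|\int_a^\cdot Z\dd\bW\Big\|\le C\|Z\|,\qquad
\|g(\cdot,Y)\|\le C\|g\|_{C^2},\qquad
\|g(\cdot,Y)-g(\cdot,\tilde Y)\|\le C\|g\|_{C^3}\|Y-\tilde Y\|,
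\]
where $C$ depends only on $\alpha,n,d$.
\end{lemma}

\begin{proof}
Every controlled path on $I$ satisfies $\|Y\|_\alpha\le\langle Y\rangle$. Hence the
first bound follows from Theorem~\ref{thm:gub} and the second one
from~\eqref{taylor}, while~\eqref{prod} gives $\|YZ\|\le C\|Y\|\|Z\|$. For the third
bound put $Y^\tau:=\tilde Y+\tau(Y-\tilde Y)$. The identity
\[
g(\cdot,Y)-g(\cdot,\tilde Y)=\int_0^1\rD_yg(\cdot,Y^\tau)(Y-\tilde Y)\dd\tau
\]
holds for the paths and for their Gubinelli derivatives. Since
$\langle Y^\tau\rangle\le1$, we may apply the second bound to $\rD_yg$ and conclude
by the product estimate.
\end{proof}

The next lemma says that small coefficients generate a flow close to the identity.

\begin{lemma}
\label{lem:small}
There is a constant $C_0\ge1$, depending only on $\alpha,n,d$, with the following
property. Let $|\bW|_{[0,1]}\le1$ and $0<\mu\le1/(2C_0)$. Let $f$ and $g$ be maps on
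$[0,1]\times\R^n$, with $f$ continuous and
\[
\|f\|_\infty+\sup_t\operatorname{Lip}f(t,\cdot)+\|g\|_{C^3}\le\mu .
\]
Then for every compact interval $I\subset[0,1]$, $a\in I$ and $y\in\R^n$ the equation
\[
Y=y+\Phi(Y),\qquad
\Phi(Y):=\int_a^\cdot f(r,Y_r)\dd r+\int_a^\cdot g(r,Y_r)\dd\bW_r,\qquad
\Phi(Y)':=g(\cdot,Y),
\]
has exactly one controlled solution on $I$. The solutions for two data $y,\tilde y$
satisfy
\begin{equation}
\label{nearid}
|(Y_t-y)-(\tilde Y_t-\tilde y)|\le2C_0\mu\,|y-\tilde y|,\qquad t\in I.
\end{equation}
\end{lemma}

\begin{proof}
As $2\alpha\le1$, a Lebesgue integral $\int_a^\cdot z_r\dd r$ with Gubinelli
derivative zero has norm at most $2\|z\|_\infty$. So Lemma~\ref{lem:calc} gives a
constant $C_0$ such that, on the closed set $B_I:=\{Y:\langle Y\rangle\le1\}$,
\[
\|\Phi(Y)\|\le C_0\mu,\qquad \|\Phi(Y)-\Phi(\tilde Y)\|\le C_0\mu\|Y-\tilde Y\|.
\]
Thus $y+\Phi$ maps $B_I$ into itself and contracts by the factor $1/2$. Its fixed
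points for the data $y,\tilde y$ obey $\|Y-\tilde Y\|\le2|y-\tilde y|$. Inserting this
in the last display yields~\eqref{nearid}.

It remains to prove uniqueness without the restriction to $B_I$. For any solution
$Y$ we have $|Y'|\le C\mu$ and $|g(\cdot,Y)'|\le C\mu$, so Theorem~\ref{thm:gub} gives
\[
|Y^\sharp_{s,t}|\le C\mu|t-s|^{2\alpha}+C_Y|t-s|^{3\alpha}
\]
with some $C_Y<\infty$. On every sufficiently short interval $J$ it follows that
$\|Y^\sharp\|_{2\alpha}\le C\mu$, then $\|Y\|_\alpha\le C\mu$, and then
$\|Y'\|_\alpha\le C\mu$. After enlarging $C_0$, this means $Y\in B_J$. Two solutions
which agree at some time therefore agree near that time, and hence on all of $I$.
\end{proof}

\subsection{Truncation at a slowly varying radius}
\label{sec:cut}

From now on the coefficients of~\eqref{rde} satisfy:
\begin{description}
\item[(F)] $F\in C^1(\R^n;\R^n)$, $F(0)=0$ and $\rD F(0)=0$;
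\item[(G)] $G\in C^3(\R^n;\R^{n\times d})$, $G(0)=0$ and $\rD G(0)=0$.
\end{description}
As in~\cite{KN}, solutions are mild. A solution of~\eqref{rde} on an interval $I$ is
a path $V$, controlled on compact subintervals with $V'=G(V)$, such that
\begin{equation}
\label{mild}
S(-t)V_t-S(-s)V_s=\int_s^tS(-r)F(V_r)\dd r+\int_s^tS(-r)G(V_r)\dd\bW_r,\qquad s,t\in I.
\end{equation}
Solutions can be restricted and concatenated.

We call a function $L\in C^3(\R;[1,\infty))$ a \emph{gauge} for $\bW$ if
\begin{equation}
\label{gauge}
|\bW|_{[t,t+1]}\le L_t\quad\text{and}\quad|L^{(j)}_t|\le L_t
\qquad\text{for }t\in\R,\ j=1,2,3.
\end{equation}
In particular $L_t\le\re^{|t-s|}L_s$. Fix a smooth, compactly supported map
$\chi:\R^n\to\R^n$ with $\chi(x)=x$ for $|x|\le1$. Given a gauge and $\eps\in(0,1]$,
we put
\[
R_t:=\eps/L_t,\qquad\chi_t(x):=R_t\,\chi(x/R_t),
\]
and consider the truncated equation
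\begin{equation}
\label{cut}
\mathrm{d}X=[AX+F(\chi_t(X))]\dd t+G(\chi_t(X))\dd\bW,
\end{equation}
again in the sense of~\eqref{mild}. On an interval where $|X_t|\le R_t$, the
integrands in~\eqref{rde} and~\eqref{cut} coincide, and so do their Gubinelli
derivatives. There $X$ solves one equation if and only if it solves the other.

\begin{lemma}
\label{lem:cut}
For every $\delta\in(0,1]$ there is $\eps_\delta\in(0,1]$, independent of $\bW$ and
$L$, such that the following holds for $\eps\le\eps_\delta$.
\begin{itemize}
\item[(i)] For all $s\in\R$ and $x\in\R^n$, equation~\eqref{cut} has a solution on $\R$
with $X_s=x$. Two solutions on an interval which agree at one time coincide.
\item[(ii)] Write this solution as $X_t=S(t-s)(x+N_{s,t}(x))$. For $t\in[s,s+1]$ we have
$N_{s,t}(0)=0$ and $\operatorname{Lip}N_{s,t}\le\delta$. In particular
$|X_t|\le2\re^{|A|}|X_s|$.
\item[(iii)] $N_{s,s+1}(x)=o(|x|)$ as $x\to0$.
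\end{itemize}
\end{lemma}

\begin{proof}
By concatenation and a shift of time it suffices to work on $[0,1]$. We rescale the
state and the noise by
\[
Y_t:=R_0^{-1}S(-t)X_t,\qquad\tilde\bW:=(W/L_0,\WW/L_0^2),
\qquad\text{so that}\quad|\tilde\bW|_{[0,1]}\le1.
\]
Passing from $\bW$ to $\tilde\bW$ multiplies Gubinelli derivatives by $L_0$, and the
defining sums show that $\int Z\dd\bW=\int L_0Z\dd\tilde\bW$. Put
$\lambda_t:=L_t/L_0$ and $p(t,y):=\lambda_t^{-1}\chi(\lambda_tS(t)y)$, so that
$\chi_t(X_t)=R_0\,p(t,Y_t)$. Since $L_0R_0=\eps$, equation~\eqref{cut} is equivalent to
the equation of Lemma~\ref{lem:small} with driver $\tilde\bW$ and
\[
f(t,y)=S(-t)\,\frac{F(R_0\,p(t,y))}{R_0},\qquad
g(t,y)=\eps\,S(-t)\,\frac{G(R_0\,p(t,y))}{R_0^2}.
\]
By~\eqref{gauge}, $\lambda$ takes values in $[1/\re,\re]$ and its first three derivatives
are bounded by $\re$. As $\chi$ has compact support, $p$ vanishes for $|y|\ge C$ and
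$\|p\|_{C^3}\le C$. By \textbf{(G)}, the maps $v\mapsto R_0^{-2}G(R_0v)$ are bounded in
$C^3$ on every fixed ball, uniformly in $R_0\le1$. Together with $F(0)=0$ and
$R_0\le\eps$ this gives
\[
\|f\|_\infty+\sup_t\operatorname{Lip}f(t,\cdot)+\|g\|_{C^3}
\le\mu(\eps):=C\Big(\eps+\sup_{|u|\le C\eps}|\rD F(u)|\Big).
\]
By \textbf{(F)}, $\mu(\eps)$ decreases to $0$ with $\eps$. Choose $\eps_\delta$ such that
$2C_0\mu(\eps_\delta)\le\delta$. Then Lemma~\ref{lem:small} proves (i). It also proves
(ii), because $N_{0,t}(R_0y)=R_0(Y_t-y)$ and $X\equiv0$ is a solution.

For (iii) let $\delta'\in(0,1]$ and $\eps':=\min\{\eps,\eps_{\delta'}\}$. If $|x|$ is small
enough, then by (ii) the solution of the $\eps'$-truncated equation starting at $x$
satisfies $|X_t|\le\eps'/L_t$ on $[0,1]$. It therefore solves the $\eps$-truncated
equation as well, and $|N_{0,1}(x)|\le\delta'|x|$.
\end{proof}

\section{Random dynamics}
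\label{sec:rd}

Let $(\Omega,\mathcal F,\mathbb P,(\theta_t)_{t\in\R})$ be a metric dynamical
system~\cite{Arnold}, i.e., $\theta$ is a jointly measurable flow which preserves
$\mathbb P$. A \emph{rough path cocycle}~\cite{BRS} is a family of rough paths
$\bW(\omega)$ whose increments $\bW_{s,t}=(W_{s,t},\WW_{s,t})$ are measurable in $\omega$
and satisfy
\[
\bW_{s+\tau,t+\tau}(\omega)=\bW_{s,t}(\theta_\tau\omega)
\qquad\text{for all }s\le t,\ \tau\in\R,\ \omega\in\Omega.
\]
A random variable $w\ge0$ is \emph{tempered from above} if
$|t|^{-1}\ln^+w(\theta_t\omega)\to0$ as $|t|\to\infty$ for every $\omega$. A positive
random variable $w$ is \emph{tempered} if both $w$ and $1/w$ are tempered from above.
Our hypothesis on the noise is the one in~\cite{KN}:
\begin{description}
\item[(W)] $\bW$ is a rough path cocycle, and $\|W\|_{\alpha,[0,1]}$ and
$\|\WW\|_{2\alpha,[0,1]}$ are tempered from above.
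\end{description}
The main example is fractional Brownian motion with Hurst parameter
$H\in(\alpha,1/2]$, after removal of an invariant null set; see~\cite{BRS,KN}.

\begin{lemma}
\label{lem:gauge}
There is a tempered random variable $L\ge1$ such that $t\mapsto L(\theta_t\omega)$ is a
gauge for $\bW(\omega)$ for every $\omega\in\Omega$.
\end{lemma}

\begin{proof}
Let $w(\omega):=1+|\bW(\omega)|_{[0,2]}$. This is measurable, since H\"older norms are
suprema over rational times. By Chen's relation,
$|\bW|_{[0,2]}\le C(|\bW|_{[0,1]}+|\bW|_{[1,2]})$, so $w$ is tempered from above. It is also
locally bounded along orbits. Hence
$w(\theta_s\omega)\le C_{\sigma,\omega}\re^{\sigma|s|}$ for all $s\in\R$ and $\sigma>0$.
With $\kappa(s):=1/\cosh(s/2)$ we define
\[
L(\omega):=2\int_\R\kappa(s)\,w(\theta_s\omega)\dd s,\qquad\text{so that}\qquad
L(\theta_t\omega)=2\int_\R\kappa(s-t)\,w(\theta_s\omega)\dd s .
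\]
For $\sigma<1/2$ we get $L(\theta_t\omega)\le C'_{\sigma,\omega}\re^{\sigma|t|}$, so $L$ is
finite and tempered from above. For $s\in[-1,0]$ we have $\kappa(s)\ge1/2$ and
$[0,1]\subset[s,s+2]$, whence $L(\omega)\ge1+|\bW(\omega)|_{[0,1]}$. Finally,
$|\kappa^{(j)}|\le\kappa$ for $j=1,2,3$, and differentiation under the integral gives the
second condition in~\eqref{gauge}.
\end{proof}

We use this gauge in~\eqref{cut}, with $\eps\le\eps_\delta$. Then $R_t=R(\theta_t\omega)$
for the tempered random variable $R:=\eps/L$, and the truncation commutes with all
real time shifts:
\begin{equation}
\label{shift}
X\text{ solves \eqref{cut} for }\omega\quad\Longleftrightarrow\quad
X_{\tau+\cdot}\text{ solves \eqref{cut} for }\theta_\tau\omega,\qquad\tau\in\R.
\end{equation}
Moreover, the maps $N_{k,k+1}(x)$ are measurable in $\omega$. Indeed, they are limits of
the Picard iterates from Lemma~\ref{lem:small}, and each iterate is a limit of
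Riemann sums.

\section{Local center manifolds for RDEs}
\label{sec:cm}

\begin{assumptions}
\label{ass:A}
All eigenvalues of $A$ have non-positive real part. We write
$\R^n=\cX^\rc\oplus\cX^\rs$ for the splitting into the generalized eigenspaces of the
eigenvalues with zero and with negative real part, and $P^\rc,P^\rs$ for the
corresponding projections.
\end{assumptions}

By the Jordan normal form there are $\eta>0$ and $M\ge1$ such that
\begin{equation}
\label{dich}
|S(t)P^\rs|\le M\re^{-2\eta t},\qquad|S(-t)P^\rc|\le M\re^{\eta t/2},\qquad t\ge0.
\end{equation}

\begin{definition}
\label{def:cm}
A \emph{local center manifold} of~\eqref{rde} is a random set
\[
\cM^\rc_\loc(\omega)=\{\xi+h^\rc(\xi,\omega):\xi\in\cX^\rc,\ |\xi|\le\rho(\omega)\}
\]
with a tempered radius $\rho>0$ and the following two properties.
\begin{itemize}
\item[(a)] The map $h^\rc$ takes values in $\cX^\rs$ and is measurable in $\omega$. In $\xi$
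it is Lipschitz continuous and differentiable at zero, with $h^\rc(0,\omega)=0$ and
$\rD h^\rc(0,\omega)=0$.
\item[(b)] If $V$ solves~\eqref{rde} on an interval $I\ni0$, with
$V_0\in\cM^\rc_\loc(\omega)$ and $|P^\rc V_t|\le\rho(\theta_t\omega)$ on $I$, then
$V_t\in\cM^\rc_\loc(\theta_t\omega)$ for all $t\in I$.
\end{itemize}
\end{definition}

Thus, in either direction of time, an orbit can leave the manifold only through its
boundary. We now fix the deterministic constants
\[
K:=\frac{2M}{1-\re^{-\eta/2}},\qquad\delta:=\frac1{2K},\qquad\eps:=\eps_\delta .
\]

\subsection{The Lyapunov-Perron map}

We call a solution $X$ of~\eqref{cut} on $\R$ \emph{slow} if
$\sup_{t\le0}\re^{\eta t}|X_t|<\infty$.

\begin{lemma}
\label{lem:lp}
For all $\omega\in\Omega$ and $\xi\in\cX^\rc$ there is exactly one slow solution $X(\xi)$
with $P^\rc X_0(\xi)=\xi$. We have $X(0)=0$ and
\begin{equation}
\label{lip}
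|X_k(\xi)-X_k(\tilde\xi)|\le2M\re^{-\eta k}|\xi-\tilde\xi|,\qquad k=0,-1,-2,\dots
\end{equation}
The map $h^\rc(\xi,\omega):=P^\rs X_0(\xi)$ has property (a) of Definition~\ref{def:cm}.
\end{lemma}

\begin{proof}
Write $N_k:=N_{k,k+1}$. Let $\ell$ be the Banach space of sequences $x=(x_k)_{k\le0}$ in
$\R^n$ with $\|x\|_\ell:=\sup_k\re^{\eta k}|x_k|<\infty$. By Lemma~\ref{lem:cut}(i)--(ii),
setting $x_k=X_k$ identifies the slow solutions with those $x\in\ell$ for which
\begin{equation}
\label{rec}
S(-k-1)x_{k+1}-S(-k)x_k=S(-k)N_k(x_k),\qquad k<0.
\end{equation}
Suppose that $P^\rc x_0=\xi$. We sum the center part of~\eqref{rec} from $k$ to $-1$, and
the stable part from $-\infty$ to $k-1$, using that $S(-j)P^\rs x_j\to0$ as $j\to-\infty$
by~\eqref{dich}. This gives $x=J_\xi(x)$, where
\begin{equation}
\label{J}
J_\xi(x)_k:=S(k)\xi-\sum_{k\le j<0}S(k-j)P^\rc N_j(x_j)+\sum_{j<k}S(k-j)P^\rs N_j(x_j).
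\end{equation}
Conversely, taking differences shows that a fixed point of $J_\xi$ satisfies~\eqref{rec},
and clearly $P^\rc x_0=\xi$. By~\eqref{dich} and $\operatorname{Lip}N_j\le\delta$,
\begin{align*}
\|J_\xi(x)-J_{\tilde\xi}(\tilde x)\|_\ell
&\le M|\xi-\tilde\xi|+\delta M\Big(\sum_{m\ge0}\re^{-\eta m/2}+\sum_{m\ge1}\re^{-\eta m}\Big)\|x-\tilde x\|_\ell\\
&\le M|\xi-\tilde\xi|+\tfrac12\|x-\tilde x\|_\ell .
\end{align*}
Since $J_0(0)=0$, the map $J_\xi$ is a contraction of $\ell$. This proves existence,
uniqueness and~\eqref{lip}. In particular $h^\rc$ is Lipschitz and vanishes at zero. It is
measurable because the iterates $J_\xi^m(0)$ are.

For the tangency we read off from~\eqref{J} that
\[
h^\rc(\xi,\omega)=\sum_{j<0}S(-j)P^\rs N_j(X_j(\xi)).
\]
By~\eqref{lip}, the $j$-th term is at most $2M^2\delta\,\re^{\eta j}|\xi|$, and by
Lemma~\ref{lem:cut}(iii) it is $o(|\xi|)$. Dominated convergence yields
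$h^\rc(\xi,\omega)=o(|\xi|)$.
\end{proof}

\subsection{Invariance and the integral representation}

\begin{theorem}
\label{thm:main}
Suppose that \textbf{\upshape(F)}, \textbf{\upshape(G)}, \textbf{\upshape(W)} and
Assumptions~\ref{ass:A} hold. Then $h^\rc$ and $\rho:=R/(4M)$ define a local center
manifold of~\eqref{rde}. With $U_r(\xi):=\chi_r(X_r(\xi))$ we have
\begin{equation}
\label{formula}
h^\rc(\xi,\omega)=\int_{-\infty}^0S(-r)P^\rs F(U_r(\xi))\dd r
+\int_{-\infty}^0S(-r)P^\rs G(U_r(\xi))\dd\bW_r,
\end{equation}
where both improper integrals converge.

The path $U(\xi)$ equals $X(\xi)$ and solves~\eqref{rde} on every interval on which
$|X_t(\xi)|\le R(\theta_t\omega)$. For every $T>0$ there is a deterministic $c_T>0$ such
that, for $|\xi|\le c_T\rho(\omega)$, this path is the unique solution of~\eqref{rde} on
$[-T,T]$ with initial value $\xi+h^\rc(\xi,\omega)$, and
$U_t(\xi)\in\cM^\rc_\loc(\theta_t\omega)$ for $|t|\le T$.
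\end{theorem}

\begin{proof}
The radius $\rho$ is tempered by Lemma~\ref{lem:gauge}, and property (a) is contained in
Lemma~\ref{lem:lp}. By the same lemma, the full graph
$\cM(\omega):=\{\xi+h^\rc(\xi,\omega):\xi\in\cX^\rc\}$ is the set of values at time zero of
the slow solutions. A time shift of a slow solution is slow, so~\eqref{shift} gives
\[
X_t(\xi)\in\cM(\theta_t\omega)\qquad\text{for all }t\in\R .
\]
By~\eqref{lip}, every point $x$ of such a graph satisfies $|x|\le2M|P^\rc x|$. Consequently,
\begin{equation}
\label{inside}
|P^\rc X_t(\xi)|\le\rho(\theta_t\omega)\quad\Longrightarrow\quad
X_t(\xi)\in\cM^\rc_\loc(\theta_t\omega)\ \text{ and }\ |X_t(\xi)|\le R_t/2 .
\end{equation}

To prove (b), let $V$ be as in Definition~\ref{def:cm} and put $X:=X(P^\rc V_0)$. The set
$\{t\in I:V_t=X_t\}$ is closed in $I$ and contains $0$. At each of its points
$|V_t|\le R_t/2$ by~\eqref{inside}. Hence $V$ solves~\eqref{cut} near that point, and it
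agrees there with $X$ by Lemma~\ref{lem:cut}(i). The set is therefore also open, so $V=X$
on $I$, and (b) follows from~\eqref{inside}.

Next, we apply $P^\rs$ to the mild form of~\eqref{cut} on $[t,0]$ and obtain
\[
h^\rc(\xi,\omega)-S(-t)P^\rs X_t(\xi)=\int_t^0S(-r)P^\rs F(U_r(\xi))\dd r
+\int_t^0S(-r)P^\rs G(U_r(\xi))\dd\bW_r .
\]
As $t\to-\infty$, the second term on the left tends to zero by~\eqref{dich}, because
$X(\xi)$ is slow. The first integral converges absolutely, because $U(\xi)$ is bounded.
Thus the rough integral converges too, and~\eqref{formula} holds.

The statement on intervals where $|X_t(\xi)|\le R_t$ follows from the definition of
$\chi_t$. Finally, \eqref{lip} and Lemma~\ref{lem:cut}(ii) give
$|X_t(\xi)|\le C_T|\xi|$ for $|t|\le T$ with a deterministic $C_T\ge1$, whereas
$\rho(\theta_t\omega)\ge\re^{-T}\rho(\omega)$ by~\eqref{gauge}. For
$c_T:=\re^{-T}/(MC_T)$ and $|\xi|\le c_T\rho(\omega)$, the premise of~\eqref{inside} therefore
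holds on $[-T,T]$. So $U(\xi)=X(\xi)$ solves~\eqref{rde} there and stays on the manifold.
Any other solution with the same initial value coincides with it by the
open-and-closed argument above.
\end{proof}

\begin{remark}
Let $V$ solve~\eqref{rde} on $(-\infty,0]$ with $|V_t|\le R(\theta_t\omega)$ throughout. Then
$V$ is the restriction of a slow solution of~\eqref{cut}. Hence $V_0$ lies on the graph of
$h^\rc$, and~\eqref{formula} holds with $U=V$ and $\xi=P^\rc V_0$.
\end{remark}

\appendix
\section{The role of the cut-off}
\label{app}

In~\cite{KN}, as here, the path in~\eqref{formula} comes from the fixed point of the
truncated Lyapunov-Perron map. There the cut-off is subsequently dropped along the whole
backward orbit. Theorem~\ref{thm:main} allows this whenever the orbit stays within the
cut-off radius. It is not possible in general, even without noise.

Take $G=0$ and consider on $\R^2$ the system
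\[
\dot x=-q(x),\qquad\dot y=-y+q(x),\qquad q(x):=\frac{2x^3}{1+x^2}.
\]
Here $A=\operatorname{diag}(0,-1)$, and $F=(-q,q)$ is smooth with bounded derivatives and
satisfies \textbf{(F)}. Let $(x,y)$ be any solution with $x_0>0$. Then $x_r\to\infty$ as
$r\to-\infty$. Since $q(x)\ge x$ for $x\ge1$, there is $c>0$ such that
$q(x_r)\ge x_r\ge c\,\re^{-r}$ for all sufficiently negative $r$. Therefore
\[
\int_{-\infty}^0\re^{r}q(x_r)\dd r=\infty .
\]
So, however small $\xi=x_0>0$ is, the first integral in~\eqref{formula} diverges along every
solution of the untruncated equation. These solutions also leave every ball of tempered
radius. Hence invariance of a local center manifold has to be understood in the local
sense of Definition~\ref{def:cm}(b).

\end{document}
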